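# Tight Algorithms for $\ell_p$ Load Balancing in Random Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online load balancing on $m$ unrelated machines, each job is assigned on arrival and the goal is to minimize the $\ell_p$ norm of the machine loads. For adversarial arrivals, the optimal competitive ratio has been known since 1995 to be $\Theta(\min\{p,\log m\})$. For random arrivals, the makespan case $p\ge\log m$ was settled recently. To our knowledge, no bound better than $O(p)$ has been stated for smaller $p$.

Our main result is that the optimal random-order ratio is $\Theta(\sqrt{\min\{p,\log m\}})$ for every $p\in[1,\infty]$. The $O(\sqrt p)$ bound is independent of the number of machines, and it extends to machine-dependent convex costs of degree $p$. The proof adapts the *forbidden sets* technique of Soto, Turkieltaub and Verdugo for the matroid secretary problem. We let the forbidden sets grow while the arrival sequence is exposed backwards, which controls all the conflicts that can influence one machine. We also show that if a job may load several machines at once, the optimal ratio is $\Theta(p/\log p)$ for $3\le p\le\log m$.

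## 1 Introduction

In the classical online load balancing problem, $n$ jobs are presented one at a time. Job $j$ reveals its size $s_{ij}$ on every machine $i\in[m]$ and must be placed irrevocably. The load $L_i$ of a machine is the total size it receives. For the makespan $\|L\|_\infty$, the optimal competitive ratio is $\Theta(\log m)$, by Azar, Naor and Rom [4] and Aspnes et al. [2]. Awerbuch et al. [3] studied $\|L\|_p$ and proved that the optimal ratio is $\Theta(p)$ for $p\le\log m$; see also Caragiannis [6]. Chen, Im and Sirri [7] recently obtained $O(\log m)$ for all symmetric norms.

The lower bounds present the jobs in a carefully chosen order. In the *random-order model*, the adversary chooses the jobs, but they arrive in uniformly random order. Gupta and Molinaro [9] and Molinaro [15] obtained $(1+\varepsilon)$-approximations in this model up to an additive loss. For $\ell_p$ norms and sizes at most one, the loss in [15] is $O(pm^{1/p}/\varepsilon)$. These results are strong when jobs are small, but they do not improve the competitive ratio.

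### 1.1 Makespan versus $\ell_p$ norms

Im, Kumar, Li, Petety and Purohit [10] proved that the random-order ratio for makespan lies between $\Omega(\sqrt{\log m})$ and $O(\log m/\log\log m)$. This gap has since been closed. The preprint [18] reports two $O(\sqrt{\log m})$ upper bounds (its references 8 and 25) and determines how the ratio depends on the offline load. We know those two papers only through that account. For i.i.d. edges of a known graph, Bansal et al. [5] achieve $O(\log\log m)$.

A makespan guarantee does not settle the $\ell_p$ problem when $p$ is much smaller than $\log m$, for two reasons. First, an optimal makespan schedule can be a factor $m^{1/p}$ away from optimal in $\ell_p$. The right loads may differ greatly between machines, and the algorithm does not know them. Second, a bound depending only on $p$ cannot rely on a union bound over machines. Some machines will be unlucky, and their effect on the others has to be contained.

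### 1.2 Our results and techniques

Let $\mathrm{OPT}_p$ be the minimum $\ell_p$ norm of an offline assignment.

**Theorem 1.** *For every $p\in[1,\infty]$ there is a random-order algorithm with*
$$\mathbb E\|L\|_p=O\big(\sqrt{\min\{p,\log m\}}\big)\cdot\mathrm{OPT}_p .$$
*No randomized algorithm has an asymptotically smaller ratio.*

The new part is the upper bound for $p=o(\log m)$. The lower bound follows directly from [10].

We prove the upper bound for more general objectives. A *cost of degree $p$* is a convex, strictly increasing function $f\colon[0,\infty)\to[0,\infty)$ with $f(0)=0$ and $f(2x)\le2^pf(x)$ for all $x$.

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Given $p\ge1$ and costs $f_1,\dots,f_m$ of degree $p$, there is a random-order algorithm such that, for the load vector $z$ of every offline assignment,*
$$\mathbb E\sum_i f_i\Big(\frac{L_i}{C_0\sqrt p}\Big)\le\sum_i f_i(z_i).$$

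| Objective | Adversarial order | Random order, previous | This paper |
|---|---|---|---|
| $\ell_p$, $p\le\log m$ | $\Theta(p)$ [3] | $O(p)$ [3] | $\Theta(\sqrt p)$ |
| Makespan | $\Theta(\log m)$ [2, 4] | $\Theta(\sqrt{\log m})$ [10, 18] | recovered |
| $\ell_p$ with vector jobs, $3\le p\le\log m$ | $\Theta(p)$ [3, 15] | $O(p)$ [15] | $\Theta(p/\log p)$ |

*Table 1: Competitive ratios on unrelated machines.*

Both theorems come from one statement about an auxiliary *slot problem*. There is a countable set of slots with known weights $W_v>0$. Each job $j$ reveals a nonempty set $N(j)$ of at most $M$ slots and sizes $a_{vj}\in(0,1]$ for $v\in N(j)$. We are promised an assignment $o$ that gives every slot load at most one. Its cost is
$$B=\sum_jW_{o(j)}\,a_{o(j)j}.$$
The algorithm knows $n$ and $M$, but neither $o$ nor $B$.

**Lemma 3 (Key Lemma).** *There is an absolute constant $C\ge13$ such that, for every $\lambda\ge1$, some random-order algorithm for the slot problem produces loads $\ell_v$ with*
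$$\mathbb E\sum_vW_v\ell_v\le13B
\qquad\text{and}\qquad
\mathbb E\sum_vW_v\big(e^{\lambda\ell_v}-1\big)\le e^{C\lambda^2}B .$$

The subgaussian factor $e^{C\lambda^2}$ is the source of the square root in Theorem 1.

*Forbidden sets.* Soto, Turkieltaub and Verdugo [17], building on Kesselheim et al. [12], study algorithms that consult a canonical solution for the set of elements seen so far. This solution does not depend on the arrival order, so the order can be exposed backwards. If at most $k$ elements are forbidden at time $t$, then one of them arrives with probability at most $k/t$.

We use the same principle, with $D=\Theta(\lambda)$. A greedy rule handles the first $e^{-D}$ fraction of the jobs. Each later job is sent to a slot drawn from a canonical solution, unless that slot has already received $\Theta(D)$ load. Forbidden sets show that such an *overflow* has probability $e^{-\Omega(D)}$.

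The main difficulty is to place the overflowing jobs, since they are neither independent nor in random order. We give each of them a short list of alternatives, obtained from canonical prices. We then bound the *cone* of overflows that can influence a given slot. Whether a job overflows depends on earlier arrivals, which a backward exposure has not yet seen. We therefore guess the overflows, and we forbid the slot of each guessed overflow from then on. A correct guess forces many forbidden arrivals, and this is unlikely enough to pay for the guess. Finally, a potential discounted by the prices bounds the load that a cone can create.

*Other ingredients.* Our analysis of the initial greedy phase follows [9, 15, 10], with the exponential potential of [2]. Proportional allocation with one parameter per machine appears in [1, 13, 14], and the form with exponentiated sizes is due to Cohen and Panigrahi [8]. The prices are found by an ascending auction for substitutes, as in Kelso and Crawford [11]. Capping loads and treating the excess on small components is used in [13, 14, 5]. Cones are analogous to the query trees of Nguyen and Onak [16].

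### 1.3 Organization

Section 2 fixes the notation. Section 3 presents the algorithm for the slot problem and proves the Key Lemma. Section 4 derives Theorems 1 and 2 and treats vector jobs. We do not optimize constants.

## 2 Preliminaries

Logarithms are in base 2, except for $\ln$, and $m\ge2$. Sizes $s_{ij}$ lie in $(0,\infty]$, and every job has a finite size on some machine. The set of jobs is $R$, and $n=|R|$ is known in advance. The job arriving at step $t$ is $r_t$, and $R_t=\{r_1,\dots,r_t\}$. Ties between slots are broken by a fixed order.

The only external result we need is the following.

**Theorem 4 (Im et al. [10]).** *For every $m'\ge2$ and every randomized random-order algorithm, there is a tree with at most $m'$ vertices for which the following holds. If the vertices are machines and each edge is a unit job that can go to either endpoint, then the expected makespan is $\Omega(\sqrt{\log m'})$.*

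Throughout Section 3 we fix $\lambda\ge1$ and set
$$D=\lceil3072\lambda\rceil,\qquad K=2^D,\qquad Q=110D,\qquad h=2QD,$$
$$\alpha=\lceil\log M\rceil+1,\qquad\gamma=\frac2D,\qquad\mu=\frac1{768},\qquad\theta=\frac\mu\gamma=\frac D{1536}.$$
Note that $\theta\ge2\lambda$ and $K\ge192hD$. Step $t$ is *early* if $t\le e^{-D}n$, and *late* otherwise. We have
$$\sum_{t\text{ late}}\frac1t\le1+D.\tag{1}$$

## 3 An algorithm for the slot problem

### 3.1 Canonical prices

A *price vector* $y$ has entries $y_v=W_v2^{e_v/\alpha}$ with integers $e_v\ge0$. For a job $j$ and a slot $v\in N(j)$, define
$$c_{vj}=a_{vj}y_v,\qquad c_j=\min_{v\in N(j)}c_{vj},\qquad w_{vj}=c_{vj}^{-\alpha}.$$
The job has two demands for $v$:
$$x_{vj}=\frac{w_{vj}}{\sum_{u\in N(j)}w_{uj}},\qquad b_{vj}=\min\{1,\beta_jw_{vj}\}.$$
Here $\beta_j$ is the largest $\beta\le(Kc_j)^\alpha$ such that $\sum_{v\in N(j)}\min\{1,\beta w_{vj}\}\le K$. Outside $N(j)$ we set $a_{vj}=x_{vj}=b_{vj}=0$. We write $x_{vj}(y)$, $c_j(y)$ and so on when the prices need to be specified.

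**Lemma 5.** *The demands have the following properties.*

1. *Raising prices other than $y_v$ does not decrease $x_{vj}$ or $b_{vj}$. Multiplying $y_v$ by $2^{1/\alpha}$ decreases each of them by at most a factor of two.*
2. *$\sum_vc_{vj}x_{vj}\le3c_j$ and $\sum_vc_{vj}b_{vj}\le3K^2c_j$.*
3. *Either $\sum_vb_{vj}=K$, or $b_{vj}=1$ for every $v\in N(j)$ with $c_{vj}\le Kc_j$.*

*Proof.* When prices rise, $\sum_uw_{uj}$ does not increase and $\beta_j$ does not decrease. The weight $w_{vj}$ is unchanged in the first situation of item 1 and is halved in the second. This proves item 1.

For item 2, note that $x_{vj}\le(c_j/c_{vj})^\alpha$. Slots with $c_{vj}\le2c_j$ contribute at most $2c_j$ in total. Every other slot contributes at most $2^{1-\alpha}c_j\le c_j/M$. Similarly, $b_{vj}\le(Kc_j/c_{vj})^\alpha$. Slots with $c_{vj}\le2Kc_j$ contribute at most $2K^2c_j$ in total, and every other slot contributes at most $Kc_j/M$.

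Finally, if $\sum_vb_{vj}<K$, then $\beta_j=(Kc_j)^\alpha$ by continuity. This gives item 3. ∎

We say that $y$ is *admissible* for $X\subseteq R$ if every slot $v$ satisfies
$$\Delta_v(X,y):=\sum_{j\in X}a_{vj}\Big(x_{vj}(y)+\frac{b_{vj}(y)}{K^2}\Big)\le24.\tag{2}$$

**Lemma 6.** *Every $X\subseteq R$ has a coordinatewise least admissible price vector $y(X)$. If $X\subseteq X'$, then $y(X)\le y(X')$. Moreover, $\sum_{j\in X}c_j(y(X))\le2B$.*

*Proof.* Start from $y=W$. While some slot violates (2), multiply its price by $2^{1/\alpha}$. By Lemma 5(1), every slot that has been raised satisfies $\Delta_v>12$ from then on.

At any moment, let $P$ be the sum of the prices of the raised slots. Since $o$ gives every slot load at most one,
$$\sum_{j\in X}c_j\le\sum_{j\in X}a_{o(j)j}\,y_{o(j)}\le B+P.$$
Together with Lemma 5(2), this gives
$$12P\le\sum_vy_v\Delta_v\le6\sum_{j\in X}c_j\le6(B+P).$$
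Hence $P\le B$ and $\sum_{j\in X}c_j\le2B$ throughout. Only finitely many slots have positive demand, so the process ends at an admissible vector.

Let $y'$ be any admissible vector. If $y\le y'$ and $y_v=y'_v$, then $\Delta_v(X,y)\le\Delta_v(X,y')\le24$, so $v$ is not raised. By induction, the process stays below $y'$. Its output is therefore the least admissible vector. Monotonicity follows because $y(X')$ is admissible for $X$. ∎

We abbreviate $y^t=y(R_t)$, so that $y^0=W$. These prices are nondecreasing in $t$, and $y^t$ depends only on the *set* $R_t$.

### 3.2 The algorithm

At a late step $t$, the algorithm uses fresh randomness to draw two objects for the job $j=r_t$, at prices $y^t$.

- The *center* $u_t$ equals $v$ with probability $x_{vj}$.
- The *list* $S_t$ is obtained by systematic sampling. Lay half-open intervals of lengths $b_{vj}$ end to end, and take the slots whose intervals meet $\xi+\mathbb Z$, where $\xi$ is uniform in $[0,1)$.

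Thus $\Pr(v\in S_t)=b_{vj}$ and $|S_t|\le K$. By Lemma 5(3),
$$|S_t|=K\qquad\text{or}\qquad S_t\supseteq\{v\in N(j):c_{vj}(y^t)\le Kc_j(y^t)\}.\tag{3}$$

The *size* of a late step is $a_{u_tr_t}$. The step is *light* if its size is at most $1/D$, and *heavy* otherwise. A heavy step $t$ *overflows* if the earlier late heavy steps with center $u_t$ have total size at least $Q$.

> **Algorithm 1** (slot problem). For $t=1,\dots,n$, with $j=r_t$:
>
> 1. If $t$ is early, assign $j$ so as to minimize the increase of $\sum_vW_v(e^{\theta\ell_v}-1)$.
> 2. If $t$ is late, draw $u_t$ and $S_t$. If $t$ does not overflow, assign $j$ to $u_t$.
> 3. If $t$ overflows, apply the first rule that fits.
>    - **(A)** If some $v\in S_t$ has $a_{vj}\le1/K$, assign $j$ to the first such slot.
>    - **(B)** If $|S_t|=K$, assign $j$ to a slot of $S_t$ with the fewest jobs of type B.
>    - **(C)** Otherwise, assign $j$ to a slot $v\in S_t$ minimizing $a_{vj}\,e^{\mu g_v}(W_v/y_v^t)^\gamma$, where $g_v$ is the total size of the type C jobs on $v$.

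For the analysis only, we define the *trace* $T_t\subseteq S_t$ of a late step. Each $v\in S_t$ is kept with probability $\min\{1,Ka_{vr_t}\}$, using independent *trace coins*. Steps of type B or C always have $T_t=S_t$.

### 3.3 Growing forbidden sets

Let $\mathcal G_t$ be the $\sigma$-field generated by $r_{t+1},\dots,r_n$ and by all the random numbers of those steps, including the trace coins. It determines $R_t$, and hence $y^t$. Given $\mathcal G_t$, the job $r_t$ is uniform in $R_t$. The variables $u_t$, $S_t$ and $T_t$ are $\mathcal G_{t-1}$-measurable. By (2), every slot $v$ and late step $t$ satisfy
$$\mathbb E\big[a_{vr_t}\mathbf 1\{u_t=v\}\mid\mathcal G_t\big]\le\frac{24}t,
\qquad
\Pr(v\in T_t\mid\mathcal G_t)\le\frac{24K^3}t.\tag{4}$$

The argument of [17] bounds the probability that no forbidden element arrives. We need the following version, which counts forbidden arrivals.

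**Lemma 7.** *Fix $\tau\le n$. For each late $t\le\tau$, let $Z_t\in[0,1]$ be $\mathcal G_{t-1}$-measurable, with $\mathbb E[Z_t\mid\mathcal G_t]\le\kappa/t$. Then*
$$\mathbb E\Big[\exp\Big(\sum_tZ_t\Big)\,\Big|\,\mathcal G_\tau\Big]\le e^{4\kappa D}.$$
*In particular, $\Pr(\sum_tZ_t\ge z\mid\mathcal G_\tau)\le e^{4\kappa D-z}$ for every $z$.*

*Proof.* Since $e^z\le1+(e-1)z$ on $[0,1]$, we have $\mathbb E[e^{Z_t}\mid\mathcal G_t]\le e^{(e-1)\kappa/t}$. Every $Z_{t'}$ with $t'>t$ is $\mathcal G_t$-measurable. We can therefore remove the factors one by one, starting from the first late step. The claim follows from (1) and $(e-1)(1+D)\le4D$. ∎

*Cones.* From here through the proof of Lemma 10, fix a slot $v$ and a time $\tau$, and condition on $\mathcal G_\tau$. Only late steps $t\le\tau$ are considered. The *cone* $J$ is the smallest set of overflowing steps such that:

- $J$ contains every overflowing step $t$ with $v\in T_t$;
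- if $t\in J$ and $t'<t$ is an overflowing step with $T_{t'}\cap T_t\ne\emptyset$, then $t'\in J$.

**Lemma 8.** *For every integer $k\ge1$, we have $\Pr(|J|\ge kh)\le e^{-k}$.*

*Proof.* A *guess* is a set $I\subseteq\{1,\dots,kK^5\}$ with $|I|\le k$. Each guess defines an exploration that scans the late steps backwards from $\tau$. It maintains a set $\mathcal F$ of *forbidden* slots, initially empty, and a set $U$ of *active* slots, initially $\{v\}$.

Light steps are skipped. A heavy step $t$ is a *hit* if $u_t\in\mathcal F$. It is a *query* if $u_t\notin\mathcal F$ and $T_t\cap U\ne\emptyset$. Queries are numbered as they are found, and a query is *accepted* if its number belongs to $I$. At a hit or an accepted query, we add $u_t$ to $\mathcal F$ and $T_t$ to $U$. The exploration *aborts* as soon as the hits have total size at least $kQ$, or there have been $kK^5$ queries.

*It is unlikely that any exploration aborts.* Fix $I$. The state of the exploration before scanning step $t$ is $\mathcal G_t$-measurable. As long as it runs, we have $|\mathcal F|\le k$. There have also been fewer than $kQD$ hits, because each has size greater than $1/D$. Hence
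$$|U|\le1+K(k+kQD)\le kKh.$$

Apply Lemma 7 to the sizes of the hits, setting $Z_t=0$ after an abort. By (4), we may take $\kappa=24k$. The hits therefore reach total size $kQ$ with probability at most $e^{96kD-kQ}=e^{-14kD}$.

Now apply Lemma 7 to the indicators of the queries, with $\kappa=24khK^4$. The number of queries reaches $kK^5$ with probability at most
$$\exp(96khDK^4-kK^5)\le e^{-kK^5/2}\le e^{-14kD}.$$

There are at most $(eK^5)^k\le e^{k(1+4D)}$ guesses. So the probability that some exploration aborts is at most $2e^{k(1-10D)}\le e^{-k}$.

*If no exploration aborts, the cone is small.* Fix such an outcome. Run the exploration that accepts a query exactly when the step overflows and fewer than $k$ queries have been accepted so far. On this outcome it coincides with the exploration of some guess, so it does not abort.

The accepted queries have distinct centers. Each of them overflows, so the rest of the scan finds hits of total size at least $Q$ at its center. Since there is no abort, fewer than $k$ queries are accepted. Consequently, every overflowing query is accepted.

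By backward induction, every $t\in J$ is a hit or an accepted query. Indeed, when $t$ is scanned, $T_t$ contains $v$ or meets the trace of a later step of $J$, and so it meets $U$. It follows that $|J|<k+kQD\le kh$. ∎

### 3.4 The load created by a cone

The next lemma holds for every outcome. The lists of type C jobs need not contain their slots under $o$. The proof instead charges each such job to later price increases on its list.

**Lemma 9.** *The total size $g$ of the type C jobs on $v$ after step $\tau$ satisfies*
$$\mu g\le\ln\big(2(1+K|J|)\big)+\gamma\ln(y_v^\tau/W_v).$$

*Proof.* Let $J'$ be the set of type C steps in $J$, and let $U=\{v\}\cup\bigcup_{t\in J'}S_t$. Then $|U|\le1+K|J|$. For $u\in U$, let $g_u(t)$ be the size placed on $u$ by the steps of $J'$ up to time $t$.

By the definition of the cone, $g_v(\tau)=g$. For the same reason, if $t\in J'$ and $u\in S_t$, then $g_u(t-1)$ is the value that rule (C) uses at step $t$.

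Define
$$\varphi_u(t)=e^{\mu g_u(t)}\Big(\frac{W_u}{y_u^t}\Big)^\gamma,\qquad
\varphi_u^-(t)=e^{\mu g_u(t-1)}\Big(\frac{W_u}{y_u^t}\Big)^\gamma .$$
Let $d_u(t)=1-(y_u^t/y_u^{t+1})^\gamma$ for $t<\tau$, and let $d_u(\tau)=1$. For $t\in J'$, let $Y_t=\varphi_u(t)-\varphi_u^-(t)$, where $u$ is the slot that receives $r_t$. Put $Y=\sum_{t\in J'}Y_t$.

We have $\varphi_u(0)=1$, and $d_u(t)\varphi_u(t)=\varphi_u(t)-\varphi_u^-(t+1)$ for $t<\tau$. Telescoping gives
$$\sum_{u\in U}\sum_{t=0}^\tau d_u(t)\varphi_u(t)=|U|+Y.\tag{5}$$

Fix $t\in J'$, and write $j=r_t$ and $c=c_j(y^t)$. Call a pair $(u,t')$ *cheap* if $u\in N(j)$, $t\le t'\le\tau$ and $c_{uj}(y^{t'})\le Kc$.

*Claim.* $\displaystyle\sum_{(u,t')\text{ cheap}}x_{uj}(y^{t'})\,d_u(t')\ge\frac12$.

To prove the claim, put $w_0=(Kc)^{-\alpha}$. For $u\in N(j)$, let $\hat w_u(t')=\max\{w_{uj}(y^{t'}),w_0\}$ when $t'\le\tau$, and let $\hat w_u(\tau+1)=w_0$. Write $H(t')=\sum_{u\in N(j)}\hat w_u(t')$.

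If $(u,t')$ is not cheap, then $\hat w_u(t'+1)=\hat w_u(t')=w_0$. If it is cheap, then $\hat w_u(t')=w_{uj}(y^{t'})$, and so
$$\Big(\frac{\hat w_u(t'+1)}{\hat w_u(t')}\Big)^{\gamma/\alpha}\ge1-d_u(t'),
\qquad
\frac{\hat w_u(t')}{H(t')}\le x_{uj}(y^{t'}).$$
Let $\sigma(t')\in[0,1]$ be the part of the claimed sum that belongs to time $t'$. By concavity of $z\mapsto z^{\gamma/\alpha}$,
$$\Big(\frac{H(t'+1)}{H(t')}\Big)^{\gamma/\alpha}
\ge\sum_{u\in N(j)}\frac{\hat w_u(t')}{H(t')}\Big(\frac{\hat w_u(t'+1)}{\hat w_u(t')}\Big)^{\gamma/\alpha}
\ge1-\sigma(t').$$
Multiply these inequalities for $t'=t,\dots,\tau$. Since $H(t)\ge c^{-\alpha}$ and $H(\tau+1)\le Mw_0$, we obtain
$$1-\sum_{t'}\sigma(t')\le\Big(\frac{H(\tau+1)}{H(t)}\Big)^{\gamma/\alpha}\le\Big(\frac{M^{1/\alpha}}K\Big)^\gamma\le\Big(\frac2K\Big)^\gamma\le\frac12 .$$
This proves the claim.

Now let $(u,t')$ be cheap. Prices are nondecreasing, so $c_{uj}(y^t)\le Kc$. As $t$ has type C, (3) gives $u\in S_t$. Also,
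$$a_{uj}y_u^{t'}\le Kc\le Ka_{uj}y_u^t,$$
which implies $\varphi_u^-(t)\le K^\gamma\varphi_u(t')=4\varphi_u(t')$. Rule (C) minimizes $a_{uj}\varphi_u^-(t)$ over $S_t$, and $e^{\mu a}-1\le2\mu a$ for $a\le1$. Therefore
$$Y_t\le2\mu\,a_{uj}\varphi_u^-(t)\le8\mu\,a_{uj}\varphi_u(t').$$
Averaging this inequality with the weights from the claim yields
$$Y_t\le16\mu\sum_{u\in U}\sum_{t'=t}^\tau a_{uj}\,x_{uj}(y^{t'})\,d_u(t')\varphi_u(t').$$

Sum over $t\in J'$. For a fixed $t'$, the jobs that contribute are distinct members of $R_{t'}$. Hence (2) and (5) give
$$Y\le16\mu\cdot24\,(|U|+Y)=\tfrac12(|U|+Y),$$
that is, $Y\le|U|$. Since $d_v(\tau)=1$, equation (5) now gives $\varphi_v(\tau)\le2|U|$. Taking logarithms completes the proof. ∎

Let $\ell_v(\tau)$ be the load that late jobs place on $v$ up to time $\tau$. We can now bound it in terms of the price of $v$ alone.

**Lemma 10.** *There is an absolute constant $C_1$ such that*
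$$\mathbb E\big[e^{\theta\ell_v(\tau)}\mid\mathcal G_\tau\big]\le e^{C_1D^2}\,\frac{y_v^\tau}{W_v}.$$

*Proof.* Let $\bar J$ be the average of $|J|$ over the trace coins, with everything else fixed. The loads do not depend on these coins. So a load bound in terms of $|J|$ that holds for every outcome may be averaged over them. There are five contributions to $\ell_v(\tau)$.

*Light jobs.* Let $X$ be their total size on $v$. Apply Lemma 7 to $D$ times the sizes of the light steps with center $v$, with $\kappa=24D$. This gives $\mathbb Ee^{DX}\le e^{96D^2}$.

*Heavy jobs that do not overflow.* They contribute at most $Q+1$.

*Type A.* A type A job of size $a$ on $v$ has $v$ in its trace with probability $Ka$. In that case its step belongs to $J$. These jobs therefore contribute at most $\bar J/K$.

*Type B.* Suppose that $v$ holds $q\ge1$ such jobs. When the last one arrived, each of the $K$ slots on its list held at least $q-1$ of them. All the corresponding steps belong to $J$, so $q\le1+|J|/K$. The contribution is at most $1+\bar J/K$.

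*Type C.* We have $\ln(2(1+K|J|))\le\ln(2K^2)+|J|/K$. By Lemma 9, the contribution is at most
$$768\big(\ln(2K^2)+\bar J/K\big)+\theta^{-1}\ln(y_v^\tau/W_v).$$

Adding the five contributions gives
$$e^{\theta\ell_v(\tau)}\le e^{O(D^2)}\,\frac{y_v^\tau}{W_v}\;e^{\theta X}\,e^{770\theta\bar J/K}.$$
We have $2\theta\le D$ and $1540\theta/K\le1/(2h)$. By Jensen's inequality and Lemma 8,
$$\mathbb Ee^{1540\theta\bar J/K}\le\mathbb Ee^{|J|/(2h)}\le\sum_{k\ge0}e^{(k+1)/2}e^{-k}\le5.$$
The lemma follows from the Cauchy–Schwarz inequality. ∎

### 3.5 Proof of the Key Lemma

We treat early and late jobs separately. We use that $e^{\theta a}-1\le ae^\theta$ for $a\in[0,1]$.

*Early jobs.* Let $\Phi=\sum_vW_v(e^{\theta\ell_v}-1)$, counting early jobs only. Given the past, an early job is uniform among at least $n/2$ remaining jobs. Placing it according to $o$ is one of the available choices. So the expected increase of $\Phi$ is at most
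$$\frac{2e^\theta}n\sum_{j\in R}W_{o(j)}\,a_{o(j)j}\,e^{\theta\ell_{o(j)}}\le\frac{2e^\theta}n\,(B+\Phi).$$
At the end of the early steps, $\mathbb E[B+\Phi]\le B\exp(2e^{\theta-D})\le2B$. Thus $\mathbb E\Phi\le B$. Since $\theta\ge1$, the early loads also satisfy $\mathbb E\sum_vW_v\ell_v\le B$.

*Cost of late jobs.* Fix a late step $t$, write $j=r_t$, and condition on $\mathcal G_{t-1}$. Apply Lemma 7 with $\kappa=24$ to the sizes of the earlier heavy steps with center $u_t$. It shows that $t$ overflows with probability at most $e^{96D-Q}\le K^{-2}$.

Since $W\le y^t$, the expected increase of $\sum_vW_v\ell_v$ at step $t$ is at most
$$\mathbb E\Big[c_{u_tj}(y^t)+K^{-2}\sum_{v\in S_t}c_{vj}(y^t)\Big]\le6\,\mathbb E\,c_{r_t}(y^t),$$
by Lemma 5(2). Lemma 6 gives, for every arrival order,
$$\sum_tc_{r_t}(y^t)\le\sum_{j\in R}c_j(y(R))\le2B.\tag{6}$$
The late jobs therefore cost at most $12B$ in expectation. Together with the early jobs, this proves the first inequality of the lemma.

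*Exponential moment of late jobs.* Step $t$ increases $\sum_vW_v(e^{\theta\ell_v}-1)$, computed on late loads, by at most
$$e^\theta\sum_{v\in S_t\cup\{u_t\}}W_v\,a_{vr_t}\,e^{\theta\ell_v(t-1)}.$$
The set of slots in this sum is $\mathcal G_{t-1}$-measurable. By Lemma 10 and $y^{t-1}\le y^t$, the conditional expectation of the sum above is at most
$$e^{\theta+C_1D^2}\sum_{v\in S_t\cup\{u_t\}}c_{vr_t}(y^t).$$
Using Lemma 5(2) and (6), the total over all late steps is at most $12K^2e^{\theta+C_1D^2}B=e^{O(\lambda^2)}B$ in expectation.

Finally, let $\ell'$ and $\ell''$ be the early and late loads of a slot. Since $2\lambda\le\theta$, convexity gives
$$e^{\lambda(\ell'+\ell'')}-1\le\tfrac12(e^{\theta\ell'}-1)+\tfrac12(e^{\theta\ell''}-1).$$
This proves the second inequality. ∎

## 4 Algorithms for convex costs and $\ell_p$ norms

### 4.1 Reduction to the slot problem: Proof of Theorem 2

We represent each machine by one slot for every possible scale of its load. The weights allow the algorithm to choose among the scales without knowing the optimum.

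> **Algorithm 2** (costs of degree $p$).
>
> 1. For $i\in[m]$ and $k\in\mathbb Z$, create a slot $(i,k)$ of weight $f_i(2^{k-1})$.
> 2. Allow job $j$ on $(i,k)$ if $s_{ij}\le2^k<2ns_{ij}$, with size $s_{ij}/2^k$.
> 3. Run Algorithm 1 with $\lambda=\sqrt p$ and $M=m(\lceil\log n\rceil+2)$. When it chooses $(i,k)$, assign the job to machine $i$.

*The promise holds.* Fix an offline assignment with finite load vector $z$. For $z_i>0$, put $k_i=\lceil\log z_i\rceil$. Send each job $j$ of machine $i$ to the slot $(i,k)$ with
$$k=\min\{k_i,\lceil\log(ns_{ij})\rceil\}.$$
This slot is allowed for $j$. Slot $(i,k_i)$ gets load at most $z_i/2^{k_i}\le1$. On a lower slot, every job has size at most $1/n$, so the load is again at most one.

The function $f_i(x)/x$ is nondecreasing, and $2^{k-1}<z_i$. Hence job $j$ costs at most $s_{ij}f_i(z_i)/(2z_i)$, and
$$2B\le\sum_if_i(z_i).\tag{7}$$

*Merging the two guarantees.* Let $\Gamma=(C+2)\sqrt p$ and $\eta_v=\ell_v/\Gamma$. Define $\psi(\eta)=\eta$ for $\eta\le1$, and $\psi(\eta)=e^{p(\eta-1)}$ for $\eta>1$.

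Since $\Gamma\ge13$, the first inequality of the Key Lemma gives $\mathbb E\sum_vW_v\eta_v\le B$. If $\eta_v>1$, then
$$e^{\lambda\ell_v}-1=e^{(C+2)p\eta_v}-1\ge e^{(C+1)p\eta_v}\ge e^{Cp}\,\psi(\eta_v).$$
By the second inequality, such slots contribute at most $B$ to $\mathbb E\sum_vW_v\psi(\eta_v)$. Therefore
$$\mathbb E\sum_iA_i\le2B,\qquad\text{where }A_i=\sum_kf_i(2^{k-1})\,\psi(\eta_{(i,k)}).\tag{8}$$

*From slots to machines.* Fix a machine with $A_i>0$; the other machines have no load. Drop the index $i$ and write $\eta_k=\eta_{(i,k)}$. Let $\zeta=f^{-1}(A)$, and let $k_0$ be the largest integer with $2^{k_0-1}\le\zeta$.

For $k>k_0$ we have $f(2^{k-1})>A$, so $\psi(\eta_k)<1$ and $\psi(\eta_k)=\eta_k$. We also have $f(2^{k-1})/2^{k-1}\ge A/\zeta$. Thus
$$\sum_{k>k_0}2^k\eta_k\le\frac{2\zeta}A\sum_{k>k_0}f(2^{k-1})\,\eta_k\le2\zeta.$$

For $k=k_0-d$ with $d\ge0$, we have $\zeta<2^{d+1}2^{k-1}$. The degree condition gives $A\le2^{p(d+1)}f(2^{k-1})$. It follows that $\psi(\eta_k)\le2^{p(d+1)}$, and hence $\eta_k\le d+2$. Thus
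$$\sum_{k\le k_0}2^k\eta_k\le2^{k_0}\sum_{d\ge0}(d+2)2^{-d}=6\cdot2^{k_0}\le12\zeta.$$

We conclude that $L_i=\Gamma\sum_k2^k\eta_k\le14\Gamma\zeta$, which means $f_i(L_i/(14\Gamma))\le A_i$. By (7) and (8), the theorem holds with $C_0=14(C+2)$. ∎

### 4.2 $\ell_p$ norms: Proof of Theorem 1

Suppose that $p\le\log m$. Theorem 2 with $f_i(x)=x^p$ gives
$$\mathbb E\|L\|_p\le\big(\mathbb E\|L\|_p^p\big)^{1/p}\le C_0\sqrt p\;\mathrm{OPT}_p.$$
If $p>\log m$, run the algorithm for $p_0=\log m$. Every $z\in\mathbb R^m$ satisfies $\|z\|_p\le\|z\|_{p_0}\le2\|z\|_p$, so the ratio is at most $2C_0\sqrt{\log m}$.

For the lower bound, apply Theorem 4 with $m'=\lfloor\min\{m,2^p\}\rfloor$, leaving any extra machines unusable. Root the tree and assign every edge to its child endpoint. This shows that $\mathrm{OPT}_p\le(m')^{1/p}\le2$. On the other hand, $\mathbb E\|L\|_p\ge\mathbb E\|L\|_\infty=\Omega(\sqrt{\log m'})$. ∎

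### 4.3 Comparison with vector jobs

In the *generalized* load balancing problem [15], a job is a finite set of vectors in $\mathbb R_{\ge0}^m$, and the algorithm adds one of them to $L$. The substitutes property of Lemma 5(1) has no analogue here, and the square-root bound fails. The upper bound below is a direct adaptation of the argument of [10].

**Theorem 11.** *For $3\le p\le\log m$, the optimal random-order ratio for generalized $\ell_p$ load balancing is $\Theta(p/\log p)$.*

*Proof.* For the upper bound, minimize $\Phi=\|L\|_p^p$ greedily, and restart from zero loads after $\lceil n/2\rceil$ jobs. Each half is distributed as a prefix of a random order, so it suffices to analyze the first.

Let $z$ be the optimal load vector. Comparing with the optimal choice for the arriving job, the expected increase of $\Phi$ in one step is at most
$$\frac{2p}n\sum_iz_i(L_i+z_i)^{p-1}.$$
Let $\Gamma=2p/\ln p$. If $L_i\ge\Gamma z_i$, then
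$$z_i(L_i+z_i)^{p-1}\le\frac{e^{p/\Gamma}}\Gamma L_i^p\le L_i^p.$$
If $L_i<\Gamma z_i$, the left side is at most $(\Gamma z_i)^p$, by monotonicity in $L_i$. So $\mathbb E[\Phi+\Gamma^p\|z\|_p^p]$ grows by a factor of at most $1+2p/n$ per step. Each half therefore has expected norm at most $e^2\Gamma\|z\|_p$.

For the lower bound, let $k$ be the largest integer with $k!\,4^k\le2^p$, so that $k=\Theta(p/\log p)$. Take $k!\,2^k$ disjoint blocks of machines, each indexed by $\{0,1\}^k$. Every block has its own uniformly random string $\omega\in\{0,1\}^k$ and $k$ jobs. The $t$-th job of a block has one option for each bit $b$, namely the indicator vector of the strings that start with $\omega_1\cdots\omega_{t-1}b$.

Choosing $b\ne\omega_t$ for every job gives disjoint supports. Hence $\mathrm{OPT}_p\le(k!\,4^k)^{1/p}\le2$.

Call a block *sorted* if its jobs arrive in the order $1,\dots,k$. Blocks are sorted independently, each with probability $1/k!$. When the $t$-th job of a sorted block arrives, $\omega_t$ is independent of everything revealed so far. So, given the arrival order, the events that the algorithm chooses $b=\omega_t$ are independent fair coin tosses over all jobs of sorted blocks.

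With probability at least $1-1/e$, some block is sorted and all its choices agree with $\omega$. Machine $\omega$ of that block then has load $k$. By averaging, some fixed choice of the strings forces $\mathbb E\|L\|_p\ge(1-1/e)k$. ∎
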